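\documentclass[12pt,letterpaper]{article}
\usepackage{amsmath,amssymb}
\newcommand{\vm}{v_{\rm min}}

\begin{document}

\begin{center}
{\Large \bf Form Factor Dark Matter in an Arbitrary Halo}\\[0.4cm]
{\small Claude. Autonomous unpublished manuscript}
\end{center}

\hrule \vspace{0.3cm}
{\small \noindent \textbf{Abstract}\\[0.3cm]
We determine how far a dark matter form factor can hide the DAMA modulation
from xenon detectors when the form factor, the halo, the dark matter masses and
the proton and neutron couplings are all left free. For elastic or endothermic
scattering, the rates on different nuclei at equal momentum transfer are ordered
by nuclear mass, once the nuclear response is divided out. We show that this is
the only general relation among them. For spin-independent scattering with Helm
form factors, the rate per nucleus in natural xenon is at least $0.39$ of that
in iodine for recoils up to 71 keV, and at least $0.05$ up to 264 keV. An iodine
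signal at DAMA then requires at least 4100, respectively 530, nuclear recoils at
LZ, which reports one candidate. This limits such recoils to $0.24\%$,
respectively $1.9\%$, of the DAMA amplitude. Same-target experiments, which gave
the previous limits valid for every form factor and halo, reach roughly
$10$--$50\%$. We also obtain bounds for exothermic scattering and a conditional
bound for sodium.}
\vspace{0.3cm} \hrule

\section{Introduction}
\label{sec:intro}

The DAMA collaboration has reported an annual modulation in its NaI crystals for
more than two decades \cite{DAMA}. No other experiment has confirmed it. In 2009
Feldstein, Fitzpatrick and Katz (FFK) proposed that a dark matter form factor
$F_{\rm DM}(q)$ might be responsible for the disagreement \cite{FFK}. They asked
whether any function of the momentum transfer $q$ could fit DAMA through iodine
recoils without producing too many events elsewhere, and studied the question
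numerically in three halo models. The standard halo left almost no room, while
halos fitted to the Via Lactea simulation allowed masses of about 30--50 GeV.
The answer thus depended on the halo, and they left a systematic treatment of
this dependence open. Repeating their fit with newer data would not settle the
matter, since another halo could always be tried.

Later work has followed three main directions. 1) Halo-independent methods
compare experiments at equal minimum velocity \cite{FLW}. They have been
extended to inelastic \cite{BHSZ,ScopelYoon} and momentum-dependent \cite{CFS}
scattering, but the momentum dependence must be specified or parameterized.
2) Effective theory analyses vary finitely many couplings, with a Maxwellian
halo \cite{CIW,KST} or, for elastic scattering, an arbitrary one \cite{CIRW}.
3) Experiments containing the same nuclei as DAMA need no particle model. The
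six-year combination of ANAIS-112 and COSINE-100 finds an amplitude of
$0.0027\pm0.0021$ cpd/kg/keVee in 2--6 keVee \cite{AC}. This rejects the DAMA
value but allows about half of it at 90\% confidence. The CF$_3$I run of PICO-60
excludes an iodine signal by roughly an order of magnitude \cite{PICO}. To our
knowledge, only the third direction has given limits that hold for every form
factor and every halo together.

The argument closest to ours is due to Chang, Kribs, Tucker-Smith and Weiner
\cite{CKTW}, who compared iodine with xenon without a halo model by treating the
two as kinematically alike. When two functions are free, this approximation is
not under control. A percent-level shift in the minimum velocity can change a
rate by an unlimited factor. The form factor can also be concentrated at a
diffraction zero of one xenon isotope, with the couplings tuned to cancel on
another.

In this paper we will replace the approximation by an inequality that survives
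all of these possibilities, and show that the inequality is optimal. We build on
three known ideas: the comparison at equal $q$ from \cite{FFK}, the kinematic
advantage of heavy targets from \cite{TSW}, and the fact that isospin violation
cannot cancel on all isotopes at once \cite{FKMS,FKS}. What we add is a bound
uniform over all dark matter and halo parameters, including the diffraction
region, together with its converse and its extension to exothermic scattering.
For the iodine scattering that FFK considered, it answers their question in the
negative for every halo.

In section \ref{sec:review} we set out the class of theories. Section
\ref{sec:order} derives the inequalities, and section \ref{sec:models} gives
models that saturate them. The experimental inputs are collected in section
\ref{sec:null} and applied in section \ref{sec:results}. Section
\ref{sec:disc} describes what remains open.

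\section{Review of Scattering Rates}
\label{sec:review}

Consider a non-relativistic particle of mass $m$ and speed $v$ that scatters
into a state of mass $m+\delta$ on a nucleus $T$ with mass $M_T$, $Z$ protons
and $N$ neutrons. The spin-independent Born cross section is
\begin{equation}
\frac{d\sigma}{dq^2}=\frac{|w_T(q)|^2}{4\pi v^2},\qquad
w_T(q)=\left[Zf_p(q)+Nf_n(q)\right]F_T(q),
\end{equation}
provided that $v$ exceeds
\begin{equation}
\vm^T(q)=\left|\frac{q}{2M_T}+\frac{q}{2m}+\frac{\delta}{q}\right| .
\label{eq:vmin}
\end{equation}
The recoil energy is $E_R=q^2/2M_T$. We allow $f_p(q)$ and $f_n(q)$ to be
independent complex functions, with no assumption of smoothness. The scenario of
\cite{FFK} is the case $\delta=0$, $f_n=0$, $f_p\propto F_{\rm DM}$.

We will call one such process a channel. A theory may contain any number of
channels $\alpha$, corresponding to different species, spin states or final
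states. Each has its own $m$, $\delta$, couplings, number density $n_\alpha$ and
laboratory velocity distribution $f_\alpha(\vec v,t)\geq0$. The rate per nucleus
is
\begin{align}
\frac{d\Gamma_T}{dq^2}&=\sum_\alpha |w_T^\alpha(q)|^2\,
\eta_\alpha\!\left(\vm^{T,\alpha}(q),t\right), \label{eq:rate}\\
\eta_\alpha(u,t)&=\frac{n_\alpha}{4\pi}\int_{v>u}d^3v\,
\frac{f_\alpha(\vec v,t)}{v}\,(v^2-u^2)^{k_\alpha}. \label{eq:eta}
\end{align}
The ordinary case is $k_\alpha=0$. We also allow $k_\alpha=1$, which is the
transverse-velocity factor of the effective theory \cite{EFT,BCN}. In both cases
$\eta_\alpha$ is non-negative and non-increasing in $u$.

For the nuclei we use the Helm form factor, common to protons and neutrons, with
the Helm parameters quoted in \cite{FFK}:
\begin{equation}
F_T(q)=g(qr_A)\,e^{-q^2s^2/2},\qquad g(x)=\frac{3(\sin x-x\cos x)}{x^3}.
\label{eq:helm}
\end{equation}
Here $A=Z+N$, $s=1$ fm and $r_A^2=(1.2A^{1/3}\,{\rm fm})^2-5s^2$. For
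$^{127}$I this gives $r_{\rm I}=5.6021$ fm. Natural xenon is described in table
\ref{tab:xe}. Its rate per nucleus is $\Gamma_{\rm Xe}=\sum_Aa_A\Gamma_A$.

\begin{table}[h]
\centering\footnotesize
\begin{tabular}{|l|ccccccccc|}
\hline
$A$&124&126&128&129&130&131&132&134&136\\ \hline\hline
$a_A$ (\%)&0.095&0.089&1.910&26.40&4.071&21.23&26.91&10.44&8.857\\
$r_A$ (fm)&5.5505&5.5850&5.6190&5.6360&5.6528&5.6695&5.6861&5.7191&5.7517\\
\hline
\end{tabular}
\caption{Abundances by number and Helm radii of the xenon isotopes.}
\label{tab:xe}
\end{table}

As in other halo-independent comparisons, we assume that the speed distribution
is the same in the different laboratories and repeats from year to year.

\section{Ordering in $q^2$}
\label{sec:order}

Suppose first that $\delta\geq0$ in every channel. No term in
eq.~(\ref{eq:vmin}) is then negative, and for two nuclei
\begin{equation}
\vm^{T}(q)-\vm^{T'}(q)=\frac q2\left(\frac1{M_T}-\frac1{M_{T'}}\right).
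\end{equation}
The dark matter parameters have cancelled. Since $\eta_\alpha$ is
non-increasing,
\begin{equation}
M_{T'}\geq M_T\quad\Longrightarrow\quad
\eta_\alpha(\vm^{T'},t)\geq\eta_\alpha(\vm^{T},t)
\label{eq:order}
\end{equation}
for every channel, momentum transfer and time. All xenon isotopes with
$A\geq128$ are heavier than iodine. Dropping the other two and applying
eq.~(\ref{eq:order}) to each term of eq.~(\ref{eq:rate}), we obtain
\begin{equation}
\frac{d\Gamma_{\rm Xe}}{dq^2}\geq\kappa(q)\,\frac{d\Gamma_{\rm I}}{dq^2},
\qquad
\kappa(q)=\inf_{f_p,f_n}\frac{\sum_{A\geq128}a_A|w_A(q)|^2}{|w_{\rm I}(q)|^2}.
\label{eq:main}
\end{equation}
Channels with $w_{\rm I}=0$ do not contribute to the iodine rate and can be
ignored. The function $\kappa$ depends only on nuclear physics. We will now show
that
\begin{equation}
\kappa(q)\geq0.39\quad(q\leq130\ {\rm MeV}),\qquad
\kappa(q)\geq0.05\quad(q\leq250\ {\rm MeV}).
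\label{eq:floors}
\end{equation}
These ranges contain iodine recoils up to 71 keV and 264 keV.

\subsection{Below the diffraction minimum}

The xenon coupling $L(A)=54f_p+(A-54)f_n$ is linear in $A$. The iodine coupling
is $53f_p+74f_n=\frac{53}{54}L(A_*)$, where
$A_*=54+74\cdot\frac{54}{53}=129.396$. With $y_A=A-A_*$ and
$z=-{\rm Re}[f_n/L(A_*)]$ we therefore have
\begin{equation}
\frac{|L(A)|^2}{|53f_p+74f_n|^2}\geq\left(\frac{54}{53}\right)^2(1-zy_A)^2 .
\label{eq:iso}
\end{equation}
The sums of $a_A$, $a_Ay_A$ and $a_Ay_A^2$ over $A\geq128$ are $0.998$, $2.000$
and $8.539$. Minimizing a quadratic in $z$ gives
\begin{equation}
\left(\frac{54}{53}\right)^2\sum_{A\geq128}a_A(1-zy_A)^2\geq
1.038\left(0.998-\frac{2.000^2}{8.539}\right)>0.549 .
\label{eq:isofloor}
\end{equation}

To compare the nuclear form factors, we use the product formula
$g(x)=\prod_k(1-x^2/x_k^2)$, where $x_1=4.493,\,x_2,\dots$ are the positive
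zeros of the spherical Bessel function $j_1$. For $\nu\geq1$ and $\nu x<x_1$,
every factor in
\begin{equation}
\frac{g(\nu x)}{g(x)}=\prod_k\frac{x_k^2-\nu^2x^2}{x_k^2-x^2}
\label{eq:product}
\end{equation}
is positive and non-increasing in both $x$ and $\nu$. For $q\leq130$ MeV the
ratio $F_A/F_{\rm I}$ is thus smallest at $A=136$ and $q=130$ MeV, where
\begin{equation}
\frac{F_{136}}{F_{\rm I}}=\frac{g(3.7893)}{g(3.6907)}
=\frac{0.13335}{0.15672}>0.85 .
\label{eq:085}
\end{equation}
Hence $\kappa\geq0.85^2\times0.549>0.39$. This loses little, because the exact
value at $q\to0$ is $0.55$.

\subsection{Through the diffraction minimum}

Near $q=155$ MeV the form factor of each xenon isotope passes through zero, so a
term-by-term comparison fails. However, the choice of $q$ can remove only one
isotope, and the choice of $f_n/f_p$ only one more. We therefore keep three,
$A=129$, 132 and 136.

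The function $g$ can be written exactly as
\begin{equation}
g(x)=P(x)\sin\psi(x),\qquad P=\frac{3\sqrt{1+x^2}}{x^3},\qquad
\psi=x-\arctan x .
\end{equation}
Let $S=\sin\psi(qr_{\rm I})$, $C=\cos\psi(qr_{\rm I})$,
$\Delta_A=\psi(qr_A)-\psi(qr_{\rm I})$ and $t_A=\tan\Delta_A$. Then
$\sin\psi(qr_A)=(S+t_AC)\cos\Delta_A$. Since $0\leq\psi'\leq1$, we have
$0<\Delta_A\leq q(r_A-r_{\rm I})$. For $q\leq250$ MeV the three values of
$\Delta_A$ are at most $0.043$, $0.107$ and $0.190$. We also have
$P(qr_A)/P(qr_{\rm I})\geq(r_{\rm I}/r_A)^3$. Together with eq.~(\ref{eq:iso}),
this gives
\begin{equation}
\frac{a_A|w_A|^2}{|w_{\rm I}|^2}\geq W_A\frac{(S+t_AC)^2}{S^2},\qquad
W_A=b_A(1-zy_A)^2,
\label{eq:W}
\end{equation}
for any $b_A\leq a_A(r_{\rm I}/r_A)^6\cos^2\Delta_A$. From table \ref{tab:xe} we
may take
\begin{gather}
W_{129}=0.254\,(1+0.396z)^2,\qquad W_{132}=0.243\,(1-2.604z)^2,\nonumber\\
W_{136}=0.072\,(1-6.604z)^2 .
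\end{gather}

For two of these isotopes $i<j$, set $\theta=t_i/t_j$. The identity
$(S+t_iC)-\theta(S+t_jC)=(1-\theta)S$ and the Cauchy--Schwarz inequality imply
\begin{equation}
\frac{W_i(S+t_iC)^2+W_j(S+t_jC)^2}{S^2}\geq
K\equiv\frac{(1-\theta)^2}{1/W_i+\theta^2/W_j}.
\label{eq:pair}
\end{equation}
Both $\psi$ and the tangent are increasing and convex on the relevant ranges.
Thus $t_A$ is a convex function of $r_A$ that vanishes at $r_{\rm I}$, and so
$0<\theta\leq(r_i-r_{\rm I})/(r_j-r_{\rm I})<1$. The bound $K$ decreases with
$\theta$ and increases with $W_i$ and $W_j$. Table \ref{tab:cases} gives a
suitable pair for every real $z$. In each case $K>0.05$, which completes the
proof of eq.~(\ref{eq:floors}).

\begin{table}[h]
\centering
\begin{tabular}{|l|c|c|c|c|c|}
\hline
Range of $z$&$(i,j)$&$W_i\geq$&$W_j\geq$&$\theta\leq$&$K\geq$\\ \hline\hline
$z\leq-0.25$&$(132,136)$&0.66&0.50&0.562&0.089\\
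$-0.25\leq z\leq0$&$(129,132)$&0.206&0.243&0.404&0.064\\
$0\leq z\leq0.2$&$(129,132)$&0.254&0.055&0.404&0.051\\
$z\geq0.2$&$(129,136)$&0.295&0.0074&0.227&0.057\\ \hline
\end{tabular}
\caption{Eq.~(\ref{eq:pair}) evaluated for all couplings and all $q\leq250$ MeV.}
\label{tab:cases}
\end{table}

\subsection{Exothermic scattering}
\label{sec:exo}

For $\delta<0$ \cite{exo}, the expression inside the absolute value in
eq.~(\ref{eq:vmin}) can be negative, which reverses the ordering. We give two
replacements for eq.~(\ref{eq:main}). Both hold for either sign of $\delta$ and
for iodine recoils with $q\leq130$ MeV.

The first compares slightly different momenta. Let $\mu_T$ be the dark
matter--nucleus reduced mass, and let $\lambda_A=\sqrt{\mu_A/\mu_{\rm I}}$. For
$A\geq128$ and any $m$, $1\leq\lambda_A\leq\sqrt{M_A/M_{\rm I}}<1.035$. Then
\begin{equation}
\vm^A(\lambda_Aq)=\frac1{\lambda_A}
\left|\frac{\lambda_A^2q}{2\mu_A}+\frac\delta q\right|
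=\frac{\vm^{\rm I}(q)}{\lambda_A}\leq\vm^{\rm I}(q).
\end{equation}
Suppose that in each channel $f_p$ and $f_n$ are constant multiples of one
function $F_{\rm DM}$, and that over the momenta considered
\begin{equation}
|F_{\rm DM}(\lambda q)|^2\geq c\,|F_{\rm DM}(q)|^2
\qquad\text{for }1\leq\lambda\leq1.035 .
\label{eq:smooth}
\end{equation}
Any non-decreasing $|F_{\rm DM}|$ has $c=1$, and a massless mediator has
$c=0.87$. By eq.~(\ref{eq:product}), the ratio $F_A(\lambda q)/F_{\rm I}(q)$ is
smallest at the largest $A$, $\lambda$ and $q$. There it equals
$0.9846\,g(3.9219)/g(3.6907)>0.65$, the first factor coming from the Gaussian in
eq.~(\ref{eq:helm}). The Jacobian of $q^2\to\lambda_A^2q^2$ is at least one.
Integrating over a range of iodine momenta, and over its image for each xenon
isotope, we find from eq.~(\ref{eq:isofloor}) that
\begin{equation}
\Gamma_{\rm Xe}\geq0.65^2\times0.549\,c\,\Gamma_{\rm I}
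\geq0.23\,c\,\Gamma_{\rm I}.
\label{eq:exo1}
\end{equation}

The second bound needs no condition on the shape of the form factor. It uses the
fact that natural xenon has isotopes on both sides of iodine. We assume
${\rm Re}(f_p^*f_n)\geq0$, and that the dark matter is not bound to the earth.
Its laboratory speed is then at least $10.7$ km/s, the terrestrial escape speed
less the rotation speed. Write $\vm^T=|u_T-u_0|$ with $u_T=q/2M_T$ and
$u_0=-q/2m-\delta/q$, and note that $u_{129}<u_{\rm I}<u_{126}<u_{124}$. For a
given channel and $q$ there are three cases.

\begin{enumerate}
\item If $u_0\geq u_{124}$, both light isotopes have a smaller $\vm$ than
iodine. They have $F_A\geq F_{\rm I}>0$, and expanding the squares shows that
$|54f_p+Nf_n|^2\geq(N/74)^2|53f_p+74f_n|^2$ for $N\leq74$. The ratio of the
xenon and iodine rates is at least
$0.00095\,(70/74)^2+0.00089\,(72/74)^2>1.6\times10^{-3}$.

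\item If $u_0\leq u_{129}$, then $^{129}$Xe has a smaller $\vm$ than iodine and
a coupling at least as large. By eq.~(\ref{eq:085}) the ratio is at least
$0.264\times0.85^2>0.19$.

\item Otherwise $\vm^{129}\leq u_{124}-u_{129}<6.6$ km/s, so every incident
particle can scatter on $^{129}$Xe. The integrand of eq.~(\ref{eq:eta}) is at
least $1-(6.6/10.7)^2>0.6$ times that for iodine, and the ratio exceeds $0.11$.
\end{enumerate}
Summing over channels,
\begin{equation}
\frac{d\Gamma_{\rm Xe}}{dq^2}\geq1.6\times10^{-3}\,
\frac{d\Gamma_{\rm I}}{dq^2}.
\label{eq:exo2}
\end{equation}

\subsection{Sodium}

Every xenon isotope is heavier than $^{23}$Na, so eq.~(\ref{eq:order}) applies
when $\delta\geq0$. If ${\rm Re}(f_p^*f_n)\geq0$, each has a squared coupling at
least $(54/11)^2$ times that of sodium. A positive spherical density satisfies
$1-q^2\langle r^2\rangle/6\leq F\leq1$, and for xenon
$\langle r^2\rangle=\frac35r_A^2+3s^2\leq22.9\ {\rm fm}^2$. Isotope by isotope,
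this gives
\begin{equation}
\frac{d\Gamma_A/dq^2}{d\Gamma_{\rm Na}/dq^2}\geq
\begin{cases}22,&q\leq17\ {\rm MeV},\\ 13,&q\leq51\ {\rm MeV}.\end{cases}
\label{eq:na}
\end{equation}
These ranges contain sodium recoils up to 6.6 keV and 60 keV.

\section{Models}
\label{sec:models}

We now show that eqs.~(\ref{eq:order}) and (\ref{eq:main}) cannot be
strengthened without further assumptions. The models serve only this purpose and
are not meant to be natural. In both, all particles have the same laboratory
speed $v$ at the time considered.

\subsection{A many gauge boson model}

FFK obtained their form factors from the interference of two or three gauge
bosons. With $n$ bosons of distinct masses and freely chosen kinetic mixings,
their construction gives
\begin{equation}
F_{\rm DM}(q)=q^2\sum_{i=1}^n\frac{c_i}{q^2+m_i^2}
=\frac{q^2\,\Pi(q^2)}{\prod_i(q^2+m_i^2)} .
\end{equation}
By partial fractions, $\Pi$ can be any real polynomial of degree less than $n$.

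Take a single elastic channel and a momentum $q_*$ with
$w_{\rm I}(q_*)\neq0$. Choose $v$ so that
$\vm^{\rm I}(q_*)<v<\vm^{126}(q_*)$. Near $q_*$, the function $\eta$ then has
the same value for iodine and for all $A\geq128$, and vanishes for the two light
isotopes. Let $q_m=2\mu_{136}v$ be the largest allowed momentum transfer, and
set
\begin{equation}
\Pi(q^2)=\left[1-(q^2-q_*^2)^2/q_m^4\right]^\ell,\qquad n=2\ell+1 .
\end{equation}
On $0\leq q\leq q_m$ the bracket is non-negative and has its only maximum at
$q_*$. As $\ell\to\infty$ the spectrum concentrates there, and
\begin{equation}
\frac{\Gamma_{\rm Xe}}{\Gamma_{\rm I}}\to
\frac{\sum_{A\geq128}a_A|w_A(q_*)|^2}{|w_{\rm I}(q_*)|^2}.
\end{equation}
Kinetic mixing has $f_n=0$. For mediators with a general ratio $f_n/f_p$ the
same construction approaches $\kappa(q_*)$. Thus $\kappa$ is the exact best case
for hiding an iodine rate from xenon, and one elastic species suffices to
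approach it.

The same form factor explains the small constant in eq.~(\ref{eq:exo2}). Choose
$\delta<0$ with $u_0>u_{124}$, and $\vm^{\rm I}(q_*)<v<\vm^{128}(q_*)$. Only
$^{124}$Xe and $^{126}$Xe then respond near $q_*$, and for $f_n=0$ the ratio of
rates tends to about $2\times10^{-3}$.

\subsection{A model with excited states}

For $f_n=0$, define the reduced spectrum
$\rho_T(q)=(d\Gamma_T/dq^2)/Z^2F_T^2$. For nuclei with $M_1<\dots<M_J$ and
$\delta\geq0$, eq.~(\ref{eq:order}) requires
\begin{equation}
0\leq\rho_1(q)\leq\dots\leq\rho_J(q).
\label{eq:cone}
\end{equation}
Conversely, any bounded functions that obey eq.~(\ref{eq:cone}) on an interval
$0<q_a\leq q\leq q_b$ are the reduced spectra of one particle with finitely many
excited states.

To see this, fix $m$ and take $v>q_b/2\mu_1$. An elastic channel then reaches
all the nuclei throughout the interval, with a common value $\eta_0$ of $\eta$.
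Give it $|f_p|^2=\rho_1/\eta_0$. Next, for each $j\geq2$ and each $q$ in the
interval, there is a $\delta>0$ such that
\begin{equation}
\frac q{2\mu_j}+\frac\delta q<v<\frac q{2\mu_{j-1}}+\frac\delta q .
\end{equation}
These inequalities persist in a neighborhood of $q$. By compactness, the
interval can be divided into finitely many pieces, each served by one value of
$\delta$. For each piece add an excited state with that splitting, and let
$|f_p|^2=(\rho_j-\rho_{j-1})/\eta_0$ on the piece and zero elsewhere. These
channels add $\rho_j-\rho_{j-1}$ to the nuclei $j,\dots,J$ and nothing to the
others. Summing over $j$ reproduces the given spectra.

Eq.~(\ref{eq:cone}) is therefore necessary and sufficient. In particular, an
iodine signal guarantees no events in germanium within this class of theories.
The minimum CDMS rate found in \cite{FFK} relies on the additional assumptions
made there, whereas the minimum xenon rate does not.

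\section{Null Experiments and Analysis}
\label{sec:null}

Because our bounds apply to each part of the spectrum, we need only an exposure
$\mathcal E$, a minimum efficiency $\epsilon$ and an upper limit $N_{90}$ on the
expected signal in each search. They are listed in table \ref{tab:exp}. We
perform no fit or detector simulation.

\begin{table}[h]
\centering
\begin{tabular}{|l|c|c|c|c|}
\hline
Search&$\mathcal E$ (kg days)&Threshold (keV)&$\epsilon$ at threshold&$N_{90}$\\
\hline\hline
LZ&$1.036\times10^6$&5.4&0.5&10\\
PandaX-4T, paired&$4.38\times10^5$&1.1&0.01&6.7\\
PandaX-4T, unpaired&$3.80\times10^5$&0.33&0.01&357\\ \hline
\end{tabular}
\caption{Inputs from the xenon experiments.}
\label{tab:exp}
\end{table}

\subsection{DAMA}

The amplitude in 2--6 keVee is $0.0103\pm0.0008$ cpd/kg/keVee \cite{DAMA}. We
round its integral down to $\mathcal A_{\rm DAMA}=0.040$ cpd/kg, and do not use
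the spectral shape.

Our limits refer to ranges of true recoil energy, and so do not depend on the
quenching factors $Q$. The quenching factors determine only which range is
relevant. For $Q_{\rm I}=0.085$--$0.09$, the DAMA window corresponds to iodine
recoils below 71 keV. For any $Q_{\rm I}$ between $0.05$ and $0.09$, recoils
outside 5.8--264 keV have mean signals below 0.53 keVee or above 13.2 keVee.
With the resolution $\sigma=0.448\sqrt E+0.0091E$ in keVee \cite{DAMAapp}, they
lie more than $4\sigma$ from the window. We neglect such tails.\footnote{To
supply the observed amplitude, these recoils would have to put hundreds of
cpd/kg or more into the neighboring bins. The total rate there is of order 1
cpd/kg/keVee.} For sodium we take $Q_{\rm Na}\leq0.30$.

\subsection{LZ}

The extended-window search \cite{LZ} has 220 live days and a fiducial mass of
4.71 tonnes. We take its parameters as quoted in \cite{DiMauro,PTT}. The
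efficiency crosses 50\% at 5.4 and 269.9 keV and averages 96\% over 14--250 keV.
We use $\epsilon=0.5$ throughout the window.\footnote{The shape of the upper
roll-off has been questioned in \cite{ND}, which agrees with its midpoint.}

LZ reports one nuclear recoil candidate, at 248 keV. The recast in \cite{PTT}
treats it as the only event in the window, which corresponds to a Poisson limit
of 3.9 at 90\% confidence. That treatment neglects the backgrounds that overlap
the nuclear recoil band at low energy, and we have not recounted the events. We
adopt the looser value $N_{90}=10$. The predicted event numbers below do not
depend on this choice, and the limits scale linearly with it.

We must also relate a modulation to a count. Let $R(t)\geq0$ be a contribution
to the DAMA rate, with annual amplitude $\mathcal A$, and let $\bar R$ be its
average over the LZ live time. We will use
\begin{equation}
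\mathcal A\leq2.2\,\bar R ,
\label{eq:time}
\end{equation}
which holds under either of two conditions. If the live time samples the year
uniformly, then for any waveform
$\mathcal A=2\langle R\cos\omega(t-t_0)\rangle\leq2\bar R$. If instead $R$ has
the constant-plus-cosine form that DAMA fits, the live time may be placed
arbitrarily. Positivity then gives $R\geq\mathcal A[1+\cos\omega(t-t_0)]$. The
220 live days fell between 27 March 2023 and 1 April 2024 \cite{LZ24}, so they
cover at least 213 days of the annual cycle. The worst case is centered on the
minimum of the rate, where
\begin{equation}
\frac{\bar R}{\mathcal A}\geq\frac1{220}
\left[213-\frac{365.25}{\pi}\sin\frac{213\pi}{365.25}\right]>0.457>\frac1{2.2}.
\end{equation}

\subsection{PandaX-4T}
\label{sec:panda}

We use the low-energy search \cite{PandaX} only for sodium. Its paired sample
has 3 events in 1.20 tonne-years, and its unpaired sample has 332 in 1.04
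tonne-years. We count all of them as possible signal. The efficiencies reach 1\%
at 1.1 and 0.33 keV, respectively.

The sodium limit needs three further assumptions, which we have not verified
against the full efficiency curves and run calendar. The first is that the
unpaired efficiency stays above 1\% up to 1.25 keV. The second is that at each
energy from 1.1 to 5.4 keV, either the paired search or LZ has an efficiency
above 1\%. The third is that eq.~(\ref{eq:time}) also holds for the PandaX-4T
live time.

\section{Results}
\label{sec:results}

An iodine recoil between 5.8 and 264 keV has the same $q$ as a recoil between
5.4 and 262 keV on any of the heavier xenon isotopes. All of these lie in the LZ
window, as do the xenon recoils used in section \ref{sec:exo}. The ratio of the
number of xenon nuclei per kilogram to the number of iodine nuclei per kilogram
of NaI is $149.9/131.3$. An iodine recoil enters the DAMA window with
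probability at most one. If the recoils in a given range supply an amplitude
$\mathcal A$, and $\kappa_0$ is the lower bound on the ratio of rates in that
range, the expected count at LZ therefore obeys
\begin{equation}
N_{\rm LZ}\geq\epsilon\,\mathcal E\,\frac{149.9}{131.3}\,\kappa_0\,
\frac{\mathcal A}{2.2}
\geq1.07\times10^4\,\kappa_0\,\frac{\mathcal A}{\mathcal A_{\rm DAMA}} .
\label{eq:count}
\end{equation}
Inserting eqs.~(\ref{eq:floors}), (\ref{eq:exo1}) and (\ref{eq:exo2}) gives
table \ref{tab:res}.

\begin{table}[h]
\centering\small
\begin{tabular}{|l|l|c|c|c|c|}
\hline
Splitting&Couplings&$E_R$ (keV)&$\kappa_0$&$N_{\rm LZ,min}$&
$\mathcal A/\mathcal A_{\rm DAMA}\leq$\\ \hline\hline
$\delta\geq0$&any $f_p(q),f_n(q)$&5.8--71&0.39&4100&0.24\%\\
$\delta\geq0$&any $f_p(q),f_n(q)$&5.8--264&0.05&530&1.9\%\\
any&eq.~(\ref{eq:smooth})&5.8--71&$0.23\,c$&$2400\,c$&$0.41\%/c$\\
any&${\rm Re}(f_p^*f_n)\geq0$&5.8--71&0.0016&17&59\%\\ \hline
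\end{tabular}
\caption{Bounds on spin-independent iodine recoils. Each row holds for all
halos, dark matter masses and mixtures of species. $N_{\rm LZ,min}$ is the least
expected count if these recoils supply the whole DAMA amplitude. The last column
uses $N_{90}=10$.}
\label{tab:res}
\end{table}

The first two rows are our main result. They cover the idealized form factors
and both gauge boson models of \cite{FFK}, as well as spin-independent
endothermic dark matter with any form factor. The mass window of \cite{FFK} is
closed, and no change of halo, mass or isospin structure reopens an iodine
solution.

For this class of interactions, the first row is about 200 times stronger than
the ANAIS-112 and COSINE-100 limit in the same window, and roughly 40 times
stronger than that of PICO-60. For the second row the factors are about 25 and
5. Those experiments have the advantage of applying to other interactions as
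well.

The third row shows that exothermic scattering does not help unless the form
factor drops abruptly. To supply the whole amplitude, $|F_{\rm DM}|^2$ would
have to fall by a factor of more than 240 within 3.5\% in $q$. The last row
allows even this. It still excludes the full amplitude, but narrowly, and in
that corner PICO-60 remains the stronger constraint.

For sodium we assume $\delta\geq0$, ${\rm Re}(f_p^*f_n)\geq0$ and the conditions
of section \ref{sec:panda}. Since eq.~(\ref{eq:na}) holds isotope by isotope, we
may divide the signal among the searches and add their individual limits. Sodium
recoils of 6.6--60 keV correspond to xenon recoils of 1.1--11.2 keV, so that
\begin{equation}
\frac{\mathcal A}{\mathcal A_{\rm DAMA}}\leq
\frac{2.2}{0.040}\cdot\frac{131.3}{149.9}\cdot\frac1{13}
\left(\frac{6.7}{4380}+\frac{10}{10360}\right)<1\% .
\end{equation}
Recoils of 2.0--6.6 keV correspond to 0.33--1.25 keV in xenon. Their mean signal
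at DAMA is below 2 keVee, so at most half of them enter the window, and
\begin{equation}
\frac{\mathcal A}{\mathcal A_{\rm DAMA}}\leq
\frac12\cdot\frac{2.2}{0.040}\cdot\frac{131.3}{149.9}\cdot\frac1{22}\cdot
\frac{357}{3800}<11\% .
\end{equation}
Subject to these assumptions, sodium recoils of 2--60 keV supply less than 12\%
of the amplitude, for any form factor and halo.

\section{Discussion and Future Directions}
\label{sec:disc}

We have shown that the best case for a dark matter form factor can be found
without choosing a halo. It reduces to the nuclear quantity $\kappa(q)$ in
eq.~(\ref{eq:main}). For spin-independent elastic or endothermic scattering on
iodine, this best case overpredicts the LZ count by a large factor.

The ordering in eq.~(\ref{eq:order}) is independent of nuclear structure, but
our values of $\kappa$ are not. Below 130 MeV we used only that protons and
neutrons share a form factor, and that those of xenon and iodine agree to 15\%.
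Near the diffraction minimum the Helm model is less reliable, because real
isotope shifts do not follow $A^{1/3}$ and higher multipoles matter. The value
$0.05$ is proved for the Helm model, and it would be useful to recompute it with
shell model responses. By eq.~(\ref{eq:count}), the exclusion survives as long
as the true $\kappa$ exceeds $10^{-3}$.

The same criterion applies to the other nuclear responses of \cite{EFT}, since
their rates are also sums of non-negative terms of the form (\ref{eq:rate}). We
do not claim an exclusion for them. A coupling to the proton spin, in
particular, is strongly suppressed in xenon. Our results also do not cover
electron recoils, scattering on the thallium dopant \cite{CLW}, or channeled
recoils \cite{channel} below the stated energy ranges. Nor do they cover sodium
scattering that is exothermic or has destructively interfering couplings.

Finally, eq.~(\ref{eq:order}) applies to any future signal. Tungsten and lead
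have been proposed as tests of inelastic interpretations of the LZ candidate
\cite{RSSX,GLRW}. If that event comes from elastic or endothermic scattering,
the xenon spectrum and the nuclear responses fix a minimum spectrum in these
targets at the same $q$. This minimum requires no knowledge of the mass, the
splitting, the form factor or the high-velocity tail of the halo.

\begin{thebibliography}{99}

\bibitem{DAMA} R.~Bernabei {\it et al.}, ``First model independent results from
DAMA/LIBRA-phase2,'' arXiv:1805.10486.

\bibitem{FFK} B.~Feldstein, A.~L.~Fitzpatrick and E.~Katz, ``Form Factor Dark
Matter,'' arXiv:0908.2991.

\bibitem{FLW} P.~J.~Fox, J.~Liu and N.~Weiner, ``Integrating Out Astrophysical
Uncertainties,'' arXiv:1011.1915.

\bibitem{BHSZ} N.~Bozorgnia, J.~Herrero-Garcia, T.~Schwetz and J.~Zupan,
``Halo-independent methods for inelastic dark matter scattering,''
arXiv:1305.3575.

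\bibitem{ScopelYoon} S.~Scopel and K.~Yoon, ``A systematic halo-independent
analysis of direct detection data within the framework of Inelastic Dark
Matter,'' arXiv:1405.0364.

\bibitem{CFS} J.~F.~Cherry, M.~T.~Frandsen and I.~M.~Shoemaker,
``Halo-Independent Direct Detection of Momentum-Dependent Dark Matter,''
arXiv:1405.1420.

\bibitem{CIW} R.~Catena, A.~Ibarra and S.~Wild, ``DAMA confronts null searches
in the effective theory of dark matter-nucleon interactions,'' arXiv:1602.04074.

\bibitem{KST} S.~Kang, S.~Scopel and G.~Tomar, ``Probing DAMA/LIBRA in the full
parameter space of WIMP effective models of inelastic scattering,''
arXiv:1902.09121.

\bibitem{CIRW} R.~Catena, A.~Ibarra, A.~Rappelt and S.~Wild, ``Halo-independent
comparison of direct detection experiments in the effective theory of dark
matter-nucleon interactions,'' arXiv:1801.08466.

\bibitem{AC} N.~Carlin {\it et al.}, ``Combined Annual Modulation Dark Matter
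Search with COSINE-100 and ANAIS-112,'' Phys.\ Rev.\ Lett.\ {\bf 135}, 121002
(2025).

\bibitem{PICO} C.~Amole {\it et al.} [PICO Collaboration], ``Dark Matter Search
Results from the PICO-60 CF$_3$I Bubble Chamber,'' arXiv:1510.07754.

\bibitem{CKTW} S.~Chang, G.~D.~Kribs, D.~Tucker-Smith and N.~Weiner, ``Inelastic
Dark Matter in Light of DAMA/LIBRA,'' arXiv:0807.2250.

\bibitem{TSW} D.~Tucker-Smith and N.~Weiner, ``Inelastic Dark Matter,''
Phys.\ Rev.\ D {\bf 64}, 043502 (2001).

\bibitem{FKMS} J.~L.~Feng, J.~Kumar, D.~Marfatia and D.~Sanford,
``Isospin-Violating Dark Matter,'' arXiv:1102.4331.

\bibitem{FKS} J.~L.~Feng, J.~Kumar and D.~Sanford, ``Xenophobic Dark Matter,''
arXiv:1306.2315.

\bibitem{EFT} A.~L.~Fitzpatrick, W.~Haxton, E.~Katz, N.~Lubbers and Y.~Xu, ``The
Effective Field Theory of Dark Matter Direct Detection,'' arXiv:1203.3542.

\bibitem{BCN} G.~Barello, S.~Chang and C.~A.~Newby, ``A Model Independent
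Approach to Inelastic Dark Matter Scattering,'' arXiv:1409.0536.

\bibitem{exo} P.~W.~Graham, R.~Harnik, S.~Rajendran and P.~Saraswat,
``Exothermic Dark Matter,'' arXiv:1004.0937.

\bibitem{DAMAapp} R.~Bernabei {\it et al.}, ``The DAMA/LIBRA apparatus,''
arXiv:0804.2738.

\bibitem{LZ} LZ Collaboration, ``Search for dark matter particle interactions in
an extended nuclear recoil energy window with the LUX-ZEPLIN (LZ) experiment,''
arXiv:2609.02823.

\bibitem{DiMauro} M.~Di Mauro, ``Dark Matter at the Kinematic Edge: Interpreting
the 248 keV LZ Nuclear-Recoil Candidate,'' arXiv:2609.02608.

\bibitem{PTT} S.~Palmisano, M.~Tammaro and A.~Tesi, ``Inferring dark matter
masses and interactions from high recoil energy events in LUX-ZEPLIN,''
arXiv:2609.15985.

\bibitem{ND} J.~L.~Newstead and J.~B.~Dent, ``An inconsistency in the efficiency
curve of the LZ230616 nuclear-recoil event and a reinterpretation with an S1--S2
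likelihood analysis,'' arXiv:2612.25030.

\bibitem{LZ24} LZ Collaboration, ``Dark Matter Search Results from 4.2
Tonne-Years of Exposure of the LUX-ZEPLIN (LZ) Experiment,'' arXiv:2410.17036.

\bibitem{PandaX} Z.~Bo {\it et al.} [PandaX Collaboration], ``First Indication
of Solar $^8$B Neutrino Flux through Coherent Elastic Neutrino-Nucleus
Scattering in PandaX-4T,'' arXiv:2407.10892.

\bibitem{CLW} S.~Chang, R.~F.~Lang and N.~Weiner, ``Effect of Thallium
Impurities in the DAMA Experiment on the Allowed Parameter Space for Inelastic
Dark Matter,'' arXiv:1007.2688.

\bibitem{channel} B.~Feldstein, A.~L.~Fitzpatrick, E.~Katz and B.~Tweedie, ``A
Simple Explanation for DAMA with Moderate Channeling,'' arXiv:0910.0007.

\bibitem{RSSX} N.~L.~Rodd, B.~R.~Safdi, T.~R.~Slatyer and W.~L.~Xu,
``Confronting the Higgsino Interpretation of the LZ Event with the High-Energy
Sideband,'' arXiv:2609.04175.

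\bibitem{GLRW} P.~W.~Graham, J.~P.~Luengas, H.~Ramani and S.~S.~Y.~Wong,
``Testing the inelastic dark matter interpretation of the LZ event with
heavy-element experiments,'' arXiv:2610.21041.

\end{thebibliography}
\end{document}
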